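\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\dn}[1]{{\langle}#1{\rangle}}
\newcommand{\up}[1]{{\rangle}#1{\langle}}

\begin{document}
\title{Binary $(m-d)$-Perfect Poset Codes of Codimension $m$:\\
A Sharp Bound for Every $d$ and the Classification for $d=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a poset admits a binary $r$-perfect code of codimension $m$ depends only on its essential part. Kim and Krotov described the possible essential parts for $d=m-r\le2$. We prove that for every $d$ the essential part has radius at most $2^d-1$ and at most $3(2^d-1)$ elements, and that both bounds are attained. So each $d$ allows only finitely many essential parts. For $d=3$ all of them are found: there are $102$, and each admits a linear perfect code.
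\end{abstract}

\section{Introduction}

This paper is concerned with the question of which poset metrics \cite{BGL} admit perfect codes. Most known results fix a family of posets, such as crowns \cite{AKKK} or unions of chains \cite{GPQ}, or fix a code, such as the extended Hamming code \cite{HK}. Kim and Krotov \cite{KK} fixed instead the difference $d=m-r$ between the codimension and the radius, which we call the \emph{defect}, and treated $d=0,1,2$. For larger $d$ they bounded the height, the number of maximal elements, and the difference $n-r$ for the essential part of the poset. These bounds leave $n$ and $r$ unrestricted. To our knowledge, neither the finiteness of the problem nor a classification was known for any $d\ge3$.

Our main results are Theorem~\ref{bound}, which gives the exact maxima of $r$ and $n$ for every $d$, and Theorem~\ref{three}, a criterion for the existence of $(m-3)$-perfect codes. The codes are not assumed to be linear, and no computer search is used. Some posets in Theorem~\ref{three} are known to admit perfect codes: two antichains, the posets found in \cite{HK} for which the extended Hamming code of length $16$ is $2$-perfect, and the poset of \cite[Example 4.4]{WSKO}.

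Let $P$ be a poset with $n$ elements. An \emph{ideal} is a downward closed subset, and an \emph{$r$-ideal} is an ideal of size $r$. We write $\dn X$ and $\up X$ for the ideal and the upset generated by $X$. Subsets of $P$ carry the induced order. They are also identified with binary vectors, so $2^P$ is a vector space over $F=\{0,1\}$. The \emph{ball} $\B_P^r$ consists of all $x\subseteq P$ with $|\dn x|\le r$, that is, of all subsets of $r$-ideals. A code $\C\subseteq2^P$ is \emph{$r$-perfect} if the sets $c+\B_P^r$, $c\in\C$, partition $2^P$. In this case $|\B_P^r|=2^m$ and $|\C|=2^{n-m}$, where $m$ is the \emph{codimension}.

The following notation is used throughout.
\begin{itemize}
\item $u$ is the number of elements common to all $r$-ideals.
\item $\widetilde P^r$, the \emph{essential part}, is the set of elements that lie in some but not all $r$-ideals. Its \emph{radius} is $r-u$. We call $P$ \emph{$r$-essential} if $P=\widetilde P^r\neq\emptyset$.
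\item $A_s$ is the antichain on $[s]=\{1,\dots,s\}$.
\item $T(k_1,\dots,k_s)$ is obtained from $A_s$ by adding, for each $i$, $k_i$ elements that are above $i$ and comparable with nothing else.
\end{itemize}

\section{Known Statements}

We need three groups of facts from \cite{KK}. The classification for $d=2$ is not among them. (We note that its case analysis in the arXiv text passes over $A_7$, which carries the Hamming code with $r=1$, $m=3$.)

\begin{proposition}[{\cite[Proposition III.10]{KK}}]\label{path}
Any two $r$-ideals $I,I'$ of a poset are joined by a sequence of $r$-ideals with $|I\setminus I'|$ steps, each of which exchanges one element.
\end{proposition}

\begin{proposition}[{\cite[Lemma V.1]{KK}}]\label{reduce}
$P$ admits an $r$-perfect code if and only if $\widetilde P^r$ admits an $(r-u)$-perfect code.
\end{proposition}

The $r$-ideals of $P$ are the $(r-u)$-ideals of $\widetilde P^r$ together with the $u$ common elements. Hence the two codes have the same defect $d$, and $\widetilde P^r$ is $(r-u)$-essential when $d\ge1$.

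\begin{proposition}[{\cite[III.1, III.2, III.4, III.14]{KK}}]\label{known}
Let $P$ be $r$-essential and let $\C$ be an $r$-perfect code of defect $d$. Then\\
a) the sum of two different codewords is not contained in a union of two $r$-ideals;\\
b) $|I\setminus I'|\le d$ for all $r$-ideals $I,I'$;\\
c) $|P\setminus\up{\max(V)}|\ge r$ for every $(r+1)$-ideal $V$;\\
d) $n-r\le2^{d+1}-2$.
\end{proposition}

\section{A Construction}

Let $\rho\ge1$ and let $Q$ be a poset that is the union of its $\rho$-ideals. Take $\rho$-ideals $K_1,\dots,K_t$ of $Q$, where $t\ge0$ and repetitions are allowed, and positive integers $n_1,\dots,n_t$. Add to $Q$ disjoint sets $D=\{b_1,\dots,b_t\}$ and $G_1,\dots,G_t$ with $|G_l|=n_l$, and add the relations
\[
b_l\prec x\quad(x\in Q\setminus K_l),\qquad
y\prec g\quad(y\in K_l\cup D\setminus\{b_l\},\ g\in G_l).
\]
The result is transitive: the $K_l$ are ideals, and $b_{l'}\prec x\in K_l$ forces $l'\ne l$. We call this poset $P$ the \emph{extension} of $(Q,\rho)$ with data $(K_l,n_l)$, and we call $r=\rho+t$ its radius.

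If $g\in G_l$, then $|\dn g|=r$. An ideal that avoids $b_l$ and all of $G_1,\dots,G_t$ lies in $K_l\cup D\setminus\{b_l\}$ and so has fewer than $r$ elements. Therefore the $r$-ideals of $P$ are the sets $\dn g$ and the sets $D\cup K$, where $K$ is a $\rho$-ideal of $Q$. In particular, $P$ is $r$-essential if $Q$ is $\rho$-essential, and
\begin{equation}\label{ball}
\B_P^r=\bigl(\B_Q^\rho+2^D\bigr)\ \sqcup\
\bigsqcup_{l=1}^t\ \bigsqcup_{g\in G_l}\bigl(\{g\}+2^{K_l\cup D\setminus\{b_l\}}\bigr).
\end{equation}

For a map $h$ from a poset to a binary vector space we write $h(x)=\sum_{i\in x}h(i)$. If $h$ maps the ball bijectively onto that space, then $\{x\mid h(x)=0\}$ is a linear perfect code.

\begin{proposition}\label{exist}
Let all $n_l$ be even and let $h:Q\to F^{\rho+d}$ be injective on $\B_Q^\rho$. Assume that the complement of $h(\B_Q^\rho)$ has a partition consisting of $n_l/2$ cosets of $h(2^{K_l})$ for each $l$. Then the extension admits a linear $r$-perfect code of defect $d$.
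\end{proposition}
\begin{pf}
Let $e_1,\dots,e_t$ be the standard basis of $F^t$. Send $i\in Q$ to $(h(i),0)\in F^{\rho+d}\times F^t$, and send $b_l$ to $(0,e_l)$. For each of the $n_l/2$ cosets $z+h(2^{K_l})$, send two elements of $G_l$ to $(z,0)$ and $(z,e_l)$. The two corresponding parts of (\ref{ball}) are mapped bijectively onto $(z+h(2^{K_l}))\times F^t$. The first part is mapped bijectively onto $h(\B_Q^\rho)\times F^t$.
\end{pf}

\section{$(m-d)$-Perfect Codes}

For an ideal $D$ with $|D|\le r$ put
\[
\beta(D)=2^{-(r-|D|)}\,\bigl|\B_{P\setminus D}^{r-|D|}\bigr|.
\]
It is shown in \cite[Proposition V.3]{KK} that $\beta(D)\le2^d$. The next lemma strengthens this by one for each element of $D$.

\begin{lemma}\label{drop}
If an $r$-essential poset admits an $r$-perfect code of defect $d$, then $\beta(D)\le2^d-|D|$ for every ideal $D$ with $|D|\le r$.
\end{lemma}
\begin{pf}
We have $\beta(\emptyset)=2^d$. So it is enough to prove $\beta(D)-\beta(D\cup\{a\})\ge1$ when $j=r-|D|\ge1$ and $a$ is minimal in $U=P\setminus D$.

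The number of sets $x\subseteq U$ such that $x\cup\{a\}$ generates in $U$ an ideal of size at most $j$ is $2^j\beta(D\cup\{a\})$. The other members of $\B_U^j$ are the sets that generate a $j$-ideal of $U$ not containing $a$. Let $\mathcal K$ be the family of these ideals. Exactly $2^{j-|\max(K)|}$ sets generate a given $K\in\mathcal K$, so
\begin{equation}\label{diff}
\beta(D)-\beta(D\cup\{a\})=\sum_{K\in\mathcal K}2^{-|\max(K)|}.
\end{equation}
Some $r$-ideal of $P$ omits $a$. Hence $|U\setminus\up a|\ge j$ and $\mathcal K\ne\emptyset$. Choose $K\in\mathcal K$ for which $k=|\max(K)|$ is largest.

The set $V=D\cup K\cup\{a\}$ is an $(r+1)$-ideal, and $M=\max(K)\cup\{a\}$ is contained in $\max(V)$. By Proposition~\ref{known}(c), the ideal $W=P\setminus\up M$ has at least $r$ elements. Its intersection with $V$ is $V\setminus M$, of size $r-k$. Thus $|W\setminus V|\ge k$. Let $v_1,\dots,v_k$ be the first $k$ elements in a linear extension of $W\setminus V$. For $X\subseteq\max(K)$ put
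\[
K_X=(K\setminus X)\cup\{v_1,\dots,v_{|X|}\}.
\]
An element of $U$ strictly below $v_i$ lies in $W$, so it belongs to $K\setminus\max(K)$ or to $\{v_1,\dots,v_{i-1}\}$. Therefore the $K_X$ are $2^k$ different members of $\mathcal K$. By the choice of $K$, each contributes at least $2^{-k}$ to (\ref{diff}).
\end{pf}

\begin{theorem}\label{bound}
Let $d\ge1$. If an $r$-essential poset with $n$ elements admits an $r$-perfect code of codimension $r+d$, then
\[
r\le2^d-1\qquad\text{and}\qquad n\le3(2^d-1).
\]
Conversely, for every $r$ from $1$ to $2^d-1$ there is such a poset with $n=r+2^{d+1}-2$, and the code can be chosen linear.
\end{theorem}
\begin{pf}
For an $r$-ideal $D$ we have $\beta(D)=1$, so Lemma~\ref{drop} gives the first inequality. The second follows by Proposition~\ref{known}(d).

For the converse, write $2^d-1=q_0+\dots+q_{r-1}$ with positive integers $q_l$. Extend $(A_s,1)$, where $s=2q_0+1$, with $K_l=\{1\}$ and $n_l=2q_l$ for $l=1,\dots,r-1$. The extension has $r+2^{d+1}-2$ elements. Choose a nonzero $h(1)\in F^{d+1}$. Let $h(2),\dots,h(s)$ fill $q_0$ of the $2^d-1$ nontrivial cosets of $\{0,h(1)\}$. The other cosets form the partition required by Proposition~\ref{exist}.
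\end{pf}

\section{Further Facts}

Three more lemmas are needed for $d=3$. The first one recognizes extensions.

\begin{lemma}\label{recog}
Let $P$ be $r$-essential and let $D$ be an ideal with $\rho=r-|D|\ge1$. Assume that\\
a) every $r$-ideal omits at most one element of $D$;\\
b) if an $r$-ideal $I$ omits $b\in D$, then the ideal $I\cup\{b\}$ has at most two maximal elements.\\
Then $P$ is an extension of $(Q,\rho)$ with the given set $D$, where $Q$ is the union of the $\rho$-ideals of $P\setminus D$.
\end{lemma}
\begin{pf}
Each $b\in D$ is omitted by some $r$-ideal, so $D$ is an antichain by a). Fix $b\in D$ and put $U_b=P\setminus(D\cup\up b)$. The $r$-ideals omitting $b$ are exactly the sets $I=L\cup D\setminus\{b\}$, where $L$ is a $(\rho+1)$-ideal of $U_b$. The element $b$ and all elements of $\max(L)$ are maximal in $I\cup\{b\}$. By b), $L$ has a single maximal element $g$, and $I\cup\{b\}=\dn{g,b}$. Nothing lies below $b$, so $I=\dn g$.

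If $U_b$ had two $\rho$-ideals, then by Proposition~\ref{path} it would have two that differ by one exchange. Their union would be a $(\rho+1)$-ideal with at least two maximal elements. So $U_b$ has a unique $\rho$-ideal $K_b$, and the $r$-ideals omitting $b$ are
\[
\dn g=\{g\}\cup K_b\cup D\setminus\{b\},
\]
where $g$ runs over a nonempty set $G_b$. Such an element $g$ determines $b$ and is not in $Q$. It is maximal in $P$, because every element of $P$ lies in an $r$-ideal. All other $r$-ideals lie in $D\cup Q$, so $P$ is the disjoint union of $D$, $Q$, and the sets $G_b$.

Finally, if $x\in Q$ is not above $b$, then $\dn x\setminus D$ is an ideal of $U_b$ of size at most $\rho$, and hence is contained in $K_b$. Thus the elements of $Q$ above $b$ are exactly those of $Q\setminus K_b$.
\end{pf}

For an extension of $(A_s,1)$ define
\[
p_j=\frac12\sum_{l:\,K_l=\{j\}}n_l,\qquad j\in[s].
\]
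For the codes of Proposition~\ref{exist}, the next lemma amounts to the zero-sum condition for partitions of a binary space into pairs with prescribed differences, see \cite{BGS}. To cover nonlinear codes we adapt the character proof of the classical fact that $1$-perfect binary codes are antipodal, cf.\ \cite{SS}.

\begin{lemma}\label{parity}
Assume that an extension of $(A_s,1)$, $s\ge2$, with radius $r$ admits an $r$-perfect code $\C$ of defect $d$. Then $s+\sum n_l=2^{d+1}-1$, all $n_l$ are even, and the size of $Z=\{j\in[s]\mid p_j\text{ is even}\}$ is neither $1$ nor $2$.
\end{lemma}
\begin{pf}
The equality follows from (\ref{ball}), and it shows that $d\ge1$. For $\mathcal X\subseteq2^P$ and $Y\subseteq P$ put $\widehat{\mathcal X}(Y)=\sum_{x\in\mathcal X}(-1)^{|x\cap Y|}$. Write $\B=\B_P^r$. Since $\C$ is perfect, $\widehat\C(Y)\widehat\B(Y)=0$ for every $Y\neq\emptyset$.

Fix $l$ and let $E$ be the $r$-ideal $D\cup K_l$. By Proposition~\ref{known}(a), the sets $c\setminus E$, $c\in\C$, are different. Define $\varphi$ on $2^{P\setminus E}$ by $\varphi(c\setminus E)=(-1)^{|c\cap\{b_l\}|}$ for $c\in\C$, and by $\varphi=0$ elsewhere. The Fourier coefficients of $\varphi$ and $|\varphi|$ at $Y\subseteq P\setminus E$ are $\widehat\C(Y\cup\{b_l\})$ and $\widehat\C(Y)$, respectively. By (\ref{ball}),
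\[
\widehat\B(Y\cup\{b_l\})=2^t\,(n_l-2|Y\cap G_l|).
\]
So the nonzero function $\varphi$ is a combination of characters with $|Y\cap G_l|=n_l/2$. It follows that $n_l$ is even and $\varphi(x+G_l)=(-1)^{n_l/2}\varphi(x)$. Then $|\varphi|$ is invariant under translation by $G_l$, which means that
\begin{equation}\label{even}
|Y\cap G_l|\text{ is even whenever }Y\cap(D\cup K_l)=\emptyset\text{ and }\widehat\C(Y)\ne0.
\end{equation}

Now let $Y\ne\emptyset$ be disjoint from $D$, with $\widehat\C(Y)\ne0$. By (\ref{ball}) and (\ref{even}),
\begin{align*}
0=2^{-t}\widehat\B(Y)&=1+s-2|Y\cap[s]|+\sum_{l:\,K_l\cap Y=\emptyset}(n_l-2|Y\cap G_l|)\\
&\equiv2^{d+1}-2\sum_{j\in Y\cap[s]}(1+p_j)\pmod4 .
\end{align*}
Hence $|Y\cap Z|$ is even. Consequently, the set $\{c\setminus D\mid c\in\C\}$ is invariant under translation by $Z$. If $|Z|\in\{1,2\}$, then two different codewords have their sum inside $D\cup Z$, contrary to Proposition~\ref{known}(a).
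\end{pf}

From now on, $h_1,\dots,h_4$ is a basis of $F^4$ and $h_5=h_1+h_2+h_3+h_4$. Any four of these vectors are independent, and each vector of $F^4$ is the sum of a unique set of at most two of them. Let $L(X)$ be the span of $\{h_i\mid i\in X\}$. A coset of $L(\{i\})$ is called an \emph{$i$-edge}. For a pair $X$, a coset of $L(X)$ is called an \emph{$X$-square}; it contains $i$-edges only for $i\in X$.

A \emph{pattern} is a multiset of four subsets of $[5]$, each a singleton or a pair. It is \emph{admissible} if its singletons can be enlarged to pairs so that the result is either
\begin{itemize}
\item $A,A,B,B$ with $A\cap B\ne\emptyset$ (possibly $A=B$), or
\item a \emph{star}, that is, the four different pairs through one point.
\end{itemize}

\begin{lemma}\label{pattern}
A pattern is admissible if and only if $F^4$ has a partition consisting of one $X$-square for each pair $X$ of the pattern and two $i$-edges for each singleton $\{i\}$ of the pattern.
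\end{lemma}
\begin{pf}
\emph{Only if:} An $X$-square splits into two $i$-edges for either $i\in X$, so we may assume that there are no singletons. For $A,A,B,B$ take a hyperplane containing $L(A\cup B)$. Split it into two $A$-squares and its complement into two $B$-squares. For the star at $1$ take
\[
L(\{1,5\}),\quad h_2+L(\{1,3\}),\quad h_3+L(\{1,4\}),\quad h_4+L(\{1,2\}).
\]

\emph{If:} For disjoint pairs $A,B$, every $A$-square meets every $B$-square in exactly one point. So any two pairs of the pattern intersect. There are four cases.

1) There is no pair. Four different singletons enlarge to a star. For $\{i\},\{i\},\{j\},\{k\}$ choose a pair $B\supseteq\{j,k\}$ and a pair $A\ni i$ meeting $B$.

2) There is one pair $A$. Suppose that the singletons are $\{i\},\{j\},\{k\}$ with $i\in A$. Then either $j$ and $k$ lie in a pair $B$ meeting $A$, or they are different points outside $A$ and the pattern enlarges to the star at $i$. Suppose now that all three singletons are outside $A$. If they are different, the pattern enlarges to a star. Otherwise they lie in a pair $B$ disjoint from $A$. Then the three points of a $B$-square outside the $A$-square would be partitioned into edges, which is impossible.

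3) The pattern is $A,A,X,Y$, where $A$ is a pair. The two $A$-squares form a coset of a hyperplane, and the other parts fill the second coset. A hyperplane contains at most three of the $h_i$, so $|A\cup X\cup Y|\le3$. If $X$ and $Y$ are singletons, choose a pair $B$ with $X\cup Y\subseteq B\subseteq A\cup X\cup Y$. If $X$ is a pair, the four points left for $Y$ form an $X$-square. Then $Y\subseteq X$, and we take $B=X$.

4) After renumbering, the pattern is $\{1,2\},\{1,3\},X,Y$. The first two squares are disjoint, so they lie in different cosets of $L(\{1,2,3\})$. After a translation, the remaining points form the set
\[
N=L(\{1,2\})\cup\bigl(h_4+L(\{1,3\})\bigr).
\]
Modulo $h_1$ this is the quadrangle $0,\ h_2,\ h_3+h_4,\ h_4$, with sides $h_2,h_5,h_3,h_4$ and diagonals $h_3+h_4$, $h_2+h_4$. So for each $j\ne1$ there are exactly two $j$-edges in $N$. They form a $\{1,j\}$-square, whose complement in $N$ is a $\{1,j'\}$-square with $\{j,j'\}=\{2,3\}$ or $\{4,5\}$. If $X$ contains some $j\neq1$, we get $X\subseteq\{1,j\}$ and $Y\subseteq\{1,j'\}$, so the pattern is admissible. The same argument applies to $Y$. The pattern with $X=Y=\{1\}$ is also admissible.
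\end{pf}

\section{The Case $r=m-3$}

\begin{theorem}\label{three}
A poset admits an $(m-3)$-perfect binary code of codimension $m$ if and only if its essential part, with its radius, is one of the following.
\begin{itemize}
\item[(A)] An extension of $(A_s,1)$, $s\ge3$, in which all $n_l$ are even, $s+\sum n_l=15$, and the number of even terms among $p_1,\dots,p_s$ is neither $1$ nor $2$.
\item[(B)] An extension of $(T(k_1,\dots,k_5),2)$ in which all $K_l$ are subsets of $[5]$, all $k_i$ and $n_l$ are even, $\sum k_i+\sum n_l=8$, and the pattern formed by $k_i/2$ copies of each $\{i\}$ and $n_l/2$ copies of each $K_l$ is admissible.
\item[(C)] $T(1,1,1,1,1,0)$, with radius $2$.
\item[(D)] $A_7$, with radius $3$.
\end{itemize}
Each of these posets admits a linear perfect code of defect $3$. Up to isomorphism there are $57+43+1+1=102$ of them.
\end{theorem}
\begin{pf}
By Proposition~\ref{reduce} we may assume that $P$ is $r$-essential.

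\medskip
\emph{If:} With indices taken modulo $5$, the sets
\begin{equation}\label{pet}
E_j=\{h_{j+1}+h_{j+4},\ h_{j+2}+h_{j+3}\},\qquad j\in[5],
\end{equation}
partition $F^4\setminus\{0,h_1,\dots,h_5\}$, and $E_j$ is a $j$-edge.

(A) By Proposition~\ref{exist}, we need to partition $F^4\setminus\{0\}$ into points $h(1),\dots,h(s)$ and $p_j$ cosets of $\{0,h(j)\}$ for each $j$. The points $h(j)$ with $p_j=0$ can be chosen last, from whatever is left. Let $o$ be the number of odd $p_j$. We have $\sum p_j=(15-s)/2$. So the hypothesis gives $o=0$ for $s=3$ and $o\in\{1,5\}$ for $s=5$, while $o\le\sum p_j\le4$ for $s\ge7$. Hence either $\sum\lceil p_j/2\rceil\le3$, or all $p_j\le1$ and $o\le5$.

In the first case we may assume $p_j=0$ for $j>3$. Let $h(1),h(2),h(3)$ be the nonzero vectors of a two-dimensional subspace. Each of its three other cosets splits into two cosets of $\{0,h(j)\}$ for any $j\le3$, and we allot $\lceil p_j/2\rceil$ of the three to $j$. In the second case we may assume $p_1=\dots=p_o=1$, and we use $h(j)=h_j$ and $E_j$ for $j\le o$.

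(B) Put $h(i)=(h_i,0)\in F^4\times F$ for $i\in[5]$. The subsets of $[5]$ of size at most two are mapped bijectively onto $F^4\times\{0\}$. Partition $F^4\times\{1\}$ by Lemma~\ref{pattern}. Send the $k_i$ elements above $i$ to representatives of the $k_i$ $i$-edges. The squares remain, and Proposition~\ref{exist} applies.

(C) Put $h(i)=(h_i,0)$ for $i\in[5]$ and $h(6)=(0,1)$. Send the element above $i$ to a point of $E_i\times\{1\}$. By (\ref{pet}), the ball is mapped bijectively onto $F^5$.

(D) Take the repetition code.

\medskip
\emph{Only if:} Let $\C$ be $r$-perfect of defect $3$, and write $\B=\B_P^r$. Choose an $(r+1)$-ideal $V$ for which $w=|\max(V)|$ is largest. Every element lies in an $r$-ideal, so $w\ge2$. By Proposition~\ref{known}(c) some $r$-ideal avoids $\max(V)$, while an $r$-ideal inside $V$ contains $w-1$ elements of $\max(V)$. So $w\le4$ by Proposition~\ref{known}(b).

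\medskip
{\bf Case $\mathbf{w=2}$.}
Let $\Gamma$ be the bipartite inclusion graph of the $(r-1)$-ideals and the $r$-ideals. By Propositions~\ref{path} and~\ref{known}(b), it is connected and any two $r$-ideals are at distance at most $6$.

We claim that $\Gamma$ is a tree. Number the elements of $P$ along a linear extension. Suppose there is a cycle, and take on it an $r$-ideal $J$ with the largest sum of elements. Its neighbours on the cycle are $J\setminus\{x\}$ and $J\setminus\{y\}$ for different $x,y\in\max(J)$. The next $r$-ideals on the cycle replace $x$ and $y$, respectively, by smaller numbers outside $J$. So the least number $a\notin J$ is smaller than both $x$ and $y$. Then $J\cup\{a\}$ is an ideal in which $a$, $x$, $y$ are maximal, contrary to $w=2$.

Delete the $(r-1)$-ideals of degree one. All leaves of the remaining tree are $r$-ideals, so its diameter is $2$, $4$, or $6$. Let $D$ be its centre if the diameter is $2$ or $6$, and a neighbour of the centre otherwise. Then $D$ is an $(r-1)$-ideal within distance $3$ of every $r$-ideal. Hence every $r$-ideal omits at most one element of $D$. By Lemma~\ref{recog}, $P$ is an extension of $(A_s,1)$, where $s\ge2$ is the degree of $D$. Lemma~\ref{parity} now gives (A).

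\medskip
In the remaining cases put
\[
D=V\setminus\max(V),\quad U=P\setminus D,\quad S=\min(U),\quad R=U\setminus S,
\]
and identify $S$ with $[s]$. Note that $r-|D|=w-1$. By Lemma~\ref{drop},
\begin{equation}\label{vol}
|\B_U^{w-1}|\le2^{w-1}(8-|D|).
\end{equation}
For every $w$-subset $A$ of $S$, the elements of $A$ are maximal in the $(r+1)$-ideal $D\cup A$. By the choice of $w$ it has no other maximal elements. Together with Proposition~\ref{known}(c), this gives
\begin{equation}\label{gen}
\dn A=D\cup A,\qquad|U\setminus\up A|\ge w-1 .
\end{equation}
The minimal elements of $U\setminus\up A$ are those of $S\setminus A$. Taking $A=\max(V)$, we see that $s>w$.

\medskip
{\bf Case $\mathbf{w=4}$.}
By (\ref{vol}), $|\B_U^3|\le64$. For $\nu=1,2$, let $R_\nu$ be the set of $f\in R$ such that $\dn f\cap U$ consists of $f$ and $\nu$ elements of $S$. The number of sets $\{f\}\cup x$ in $\B_U^3$ with $x\subseteq S$ is $2s$ for $f\in R_1$ and $4$ for $f\in R_2$.

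If $s=5$, then by (\ref{gen}) each $i\in S$ is below an element of $R_1$. So $|\B_U^3|\ge26+5\cdot10>64$.

If $s=6$, then by (\ref{gen}) each pair $\{i,j\}\subseteq S$ lies in a $3$-ideal $\{i,j,f\}$ of $U$ with $f\in R$. So $5|R_1|+|R_2|\ge15$, and $|\B_U^3|\ge42+12|R_1|+4|R_2|\ge72>64$.

Thus $s\ge7$, and the subsets of $S$ alone contribute at least $64$ vectors. By (\ref{vol}), $s=7$, $D=\emptyset$, and $\B\subseteq2^S$. This is (D).

\medskip
{\bf Case $\mathbf{w=3}$.}
For $y\in\B$ with $y\cap S=\emptyset$ put $Z_y=\{z\subseteq S\mid y\cup z\in\B\}$. The cosets of $2^S$ cut every ball $c+\B$ into \emph{pieces}, namely one translate of $Z_y$ for each $y$. Every coset of $2^S$ is partitioned into pieces.

If $y\subseteq D$, then $Z_y$ is the Hamming ball of radius $2$, by (\ref{gen}). In this case
\[
\sum_{z\in Z_y}(-1)^{|z|}=\binom{s-1}2\neq0 .
\]
If $y$ meets $R$, then $\dn y$ contains some $i\in S$. Then $Z_y+\{i\}=Z_y$, and the same sum is zero. Hence each coset of $2^S$ contains equally many Hamming balls with even and with odd centres.

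Call the cosets of $2^{D\cup S}$ \emph{blocks}. The Hamming balls in a coset of $2^S$ correspond to the codewords in the block containing that coset. So a block with a codeword has two codewords of opposite parity on $S$. Any two codewords of a block differ in at least five positions of $S$. In particular, $s\ge5$.

The number $|\B_U^2|$ exceeds $1+s+\binom s2$ by a nonnegative even integer. If $s\ge7$, then $|\B_U^2|\ge29$, so $D=\emptyset$ by (\ref{vol}) and $|\B_U^2|=32$. This is impossible by parity for $s=7$ and by size for $s\ge8$. Thus $s\in\{5,6\}$.

No three words of length at most $6$ are pairwise at Hamming distance at least $5$. So each block has either no codeword, or two codewords that differ in exactly five positions of $S$. The average number of codewords in a block is $2^{r-2+s}/2^{r+3}=2^{s-5}$.

\medskip
{\bf Subcase $\mathbf{w=3,\ s=6}$.}
Every block has two codewords. Up to translation and renumbering, the part of any coset of $2^S$ outside its two Hamming balls is
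\[
X=\{z\cup\{6\}\mid z\subseteq[5],\ |z|\in\{2,3\}\}.
\]
This set contains no two-dimensional subcube. If $y$ meets $R$, then $Z_y$ is closed under taking subsets and under adding some $\{i\}$, so $Z_y=\{\emptyset,\{i\}\}$. Thus $X$ is partitioned into edges of the cube, each joining its two levels. An element $i\in[5]$ lies in six sets of the upper level and four sets of the lower one, so direction $i$ is used exactly twice. Direction $6$ is not used.

Let $N_i$ be the number of $y$ with $Z_y=\{\emptyset,\{i\}\}$. Counting the pieces of direction $i$ in all cosets gives $|\C|N_i\le2\cdot2^{n-6}$, that is, $N_i\le2^{r-2}$.

Let an $r$-ideal $I$ meet $R$. Then $I\cap S\neq\emptyset$ and $2^{I\cap S}\subseteq Z_{I\setminus S}$, so $I\cap S=\{i\}$ for some $i$. All $2^{r-1}(1-2^{-|I\cap R|})$ subsets of $I\setminus\{i\}$ that meet $R$ are counted by $N_i$. Hence $|I\cap R|=1$ and $D\subseteq I$. An $r$-ideal disjoint from $R$ also contains $D$, since by (\ref{gen}) it has at most two elements of $S$. As $P$ is $r$-essential, $D=\emptyset$ and $r=2$. Then $P=T(N_1,\dots,N_6)$ with $N_i\le1$ and $22+2\sum N_i=32$. This is (C).

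\medskip
{\bf Subcase $\mathbf{w=3,\ s=5}$.}
Exactly half of the blocks contain codewords, and each of these is covered by its own two balls. Put $\C'=\{c\cap R\mid c\in\C\}$. If $\emptyset\ne y\subseteq R$ and $y\in\B$, then $\C'+y$ is disjoint from $\C'$, and so it is the complement of $\C'$ in $2^R$. This applies to all singletons of $R$, and hence to no pair. Thus an $r$-ideal has at most one element of $R$. It has at most two elements of $S$, so condition a) of Lemma~\ref{recog} holds.

Let $V'$ be any $(r+1)$-ideal with three maximal elements, and put $D'=V'\setminus\max(V')$. We claim that $D'=D$. The argument above, applied to $V'$, shows that $S'=\min(P\setminus D')$ has at least five elements. Any two of them form an $r$-ideal with $D'$, so at most one is in $R$. Take a triple $A'\subseteq S'\setminus R$. By (\ref{gen}) for $V'$, the set $\dn{A'}=D'\cup A'$ is an $(r+1)$-ideal inside $D\cup S$. It contains at least three elements of $S$, and they are maximal in it. So $A'\subseteq S$, and $D'=D$ by (\ref{gen}).

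If an $r$-ideal $I$ omits $b\in D$, then $b$ is maximal in $I\cup\{b\}$. By the claim, this ideal cannot have three maximal elements. So Lemma~\ref{recog} applies, and $P$ is an extension of some $(T(k_1,\dots,k_5),2)$. For $g\in G_l$, the only element of $R$ in $\dn g$ is $g$, so $K_l\subseteq S$. By (\ref{ball}), $\sum k_i+\sum n_l=8$.

Fix a block without codewords and identify it with $2^S\times2^D$. For each $f\in R$, its translate by $\{f\}$ has two codewords, which differ on all of $S$. The balls around these codewords partition the fixed block. By (\ref{ball}), their traces on it are as follows.
\begin{itemize}
\item If $f$ is one of the $k_i$ elements above $i$ in $T(k_1,\dots,k_5)$, the trace is a coset of $2^{\{i\}}$ times $2^D$.
\item If $f\in G_l$, the trace is a coset of $2^{K_l}$ times a half of $2^D$ obtained by fixing the coordinate $b_l$.
\end{itemize}
Halves with different $l$ intersect. So over each point of $2^S$ there is either one trace of the first kind, or two traces of the second kind with the same $l$ and hence the same coset of $2^{K_l}$. We obtain a partition of $2^S$ into $2k_i$ cosets of $2^{\{i\}}$ for each $i$ and $n_l$ cosets of $2^{K_l}$, labelled $l$, for each $l$.

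Translation by $S$ permutes the parts, preserves the labels, and fixes no part. Hence all $n_l$ are even. The map $z\mapsto\sum_{i\in z}h_i$ has kernel $\{\emptyset,S\}$, so it gives a partition of $F^4$ into $k_i$ $i$-edges for each $i$ and $n_l/2$ $K_l$-squares for each $l$.

Consider the character of $F^4$ equal to $1$ at $h_i$ and to $-1$ at the other four $h_j$. Its sum is $\pm2$ on each $i$-edge, and zero on every other part and on $F^4$. So $k_i$ is even. Lemma~\ref{pattern} now gives (B).

\medskip
\emph{Enumeration.}
Except in (D), the radius is the largest size of an ideal $\dn x$, $x\in P$, so it is determined by the poset. The four types are distinguished by $w$ and $s$.

Consider (A) with all $K_l$ equal to one set $\{j\}$, including $t=0$. Then $P$ consists of the $r$-element antichain $D\cup\{j\}$ and of groups of $s-1,n_1,\dots,n_t$ elements placed above its $r$ subsets of size $r-1$. These posets correspond to the $15$ partitions of $7$.

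In the rest of (A), the set $D$ is the centre of the tree of diameter $6$ considered above. In (B), it is determined by the claim in the last subcase. So in both situations an isomorphism class is given by the multiset of the nonzero $p_j$ or by the pattern, respectively, together with an integer partition of each $p_j$ or of the multiplicity of each pair. The parts are the numbers $n_l/2$, and everything is taken up to renumbering of $[s]$.

For (A) the numbers of classes are
\[
\begin{array}{c|ccccccccccccc}
\text{nonzero }p_j&42&222&41&32&221&11111&31&22&211&1111&21&111&11\\\hline
\text{classes}&10&4&5&6&3&1&3&3&2&1&2&1&1
\end{array}
\]
and the total is $15+42=57$. For (B) they are
\[
\begin{array}{l|l|c}
\text{pairs}&\text{possible lists of singletons}&\text{classes}\\\hline
\text{none}&1111,\ 1112,\ 1122,\ 1123,\ 1234&5\\
12&111,\ 112,\ 113,\ 123,\ 133,\ 134,\ 345&7\\
12,12&11,\ 12,\ 13,\ 33&8\\
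12,13&11,\ 12,\ 23,\ 14,\ 45&5\\
12,12,12&1&3\\
12,12,13&1,\ 3&4\\
12,13,14&1,\ 5&2\\
12,12,12,12&&5\\
12,12,13,13&&3\\
12,13,14,15&&1
\end{array}
\]
and the total is $43$.
\end{pf}

\end{document}
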